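\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat h}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title{Optimal height bounds for torsion anomalous intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a weak-transverse subvariety of an arbitrary abelian variety, and let $Y$ be a maximal $V$-torsion anomalous variety of relative codimension one. We prove that
\[h(Y)\ll (h(V)+\deg V)(\deg V)^{\frac{\dim V-\dim Y}{\codim V-1}},\]
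and we show that this bound is attained, up to a constant, in the powers of every elliptic curve. This is the optimal form of a theorem of Checcoli, Veneziano and Viada. We also determine exactly the relative codimensions for which $h(Y)$ can be bounded in terms of $h(V)$ and $\deg V$. In this whole range we give a bound linear in $h(V)$ and polynomial in $\deg V$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\Qb$. We fix an abelian variety $A$ of dimension $N$ with a symmetric ample line bundle $L$, which is used to compute degrees, normalized heights $h$ and N\'eron--Tate heights $\hh$. A \emph{translate} is a coset of an abelian subvariety, and a \emph{torsion variety} is a translate containing a torsion point. An irreducible subvariety is \emph{transverse} if the only translate containing it is $A$, and \emph{weak-transverse} if the only torsion variety containing it is $A$. Constants implied by $\ll$ depend only on $(A,L)$, and also on $\eta$ when we write $\ll_\eta$.

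The following notion is due to Bombieri, Masser and Zannier \cite{BMZ}. As in \cite{CVV1}, points are allowed.

\begin{D}
Let $V\subsetneq A$ be irreducible. A \emph{$V$-torsion anomalous} variety is a component $Y$ of the intersection of $V$ with a torsion variety $B+\zeta$ such that $\codim Y<\codim V+\codim B$. It is \emph{maximal} if no other $V$-torsion anomalous variety contains it. Its \emph{relative codimension} is its codimension in the smallest torsion variety containing it.
\end{D}

The Torsion Anomalous Conjecture, or Zilber--Pink Conjecture, asserts that the maximal $V$-torsion anomalous varieties are finite in number. In relative codimension one this was proved for every $A$ by Barroero and Dill \cite{BD}, and the recent preprint \cite{OAI} gives a proof in general. We are concerned with the quantitative question: how large can such a variety be, in terms of $V$?

Checcoli, Veneziano and Viada \cite[Theorem 1.4]{CVV1} treat relative codimension one in $A=E^N$, where $E$ is a CM elliptic curve over a number field $k$. For $V$ weak-transverse of dimension $d$ and codimension $c$ they prove
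\[
h(Y)\ll_\eta (h(V)+\deg V)^{\frac{N-1}{c-1}+\eta}\,[k_{\rm tor}(V):k_{\rm tor}]^{\frac{d}{c-1}+\eta},
\]
where $k_{\rm tor}$ is the field generated by the torsion of $E$. The last factor is needed only for translates, and the exponents are slightly smaller for translates of positive dimension. Their bound for $\deg Y$ involves the same quantities. For a point $Y$ they also obtain
\begin{equation}\label{oldfield}
[k(Y):k]\ll_\eta\big(\deg V\,[k(V):k]\big)^{\frac{N-1}{c-1}+\eta}\big((h(V)+\deg V)[k_{\rm tor}(V):k_{\rm tor}]\big)^{\frac{d(N-1)}{(c-1)^2}+\eta}.
\end{equation}

Checcoli and Viada \cite{CV} extended the method to CM abelian varieties whose simple factors have dimension less than $c$, and to some cases of higher relative codimension. Height bounds free of the CM hypothesis and of the field of definition are known in $E^N$, with larger exponents. The bound is $(h(V)+\deg V)(\deg V)^{N-1}$ for points \cite{CVV2}, and Hubschmid and Viada \cite{HV} obtain $(h(V)+\deg V)(\deg V)^{2^d+N-1}$ for translates when $c=2$.

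Our main result is the following.

\begin{thm}\label{main}
Let $V$ be a weak-transverse subvariety of an abelian variety $A$, and let $Y$ be a maximal $V$-torsion anomalous variety of relative codimension one.
\begin{enumerate}
\item We have
\begin{align*}
h(Y)&\ll (h(V)+\deg V)(\deg V)^{\frac{\dim V-\dim Y}{\codim V-1}},\\
\deg Y&\ll(\deg V)^{1+\frac{\dim V-\dim Y}{\codim V-1}}.
\end{align*}
\item If $A=E^N$, where $E$ is a CM elliptic curve over a number field $k$, and $Y$ is a point, then for every $\eta>0$
\[
[k(Y):k]\ll_\eta \deg V\,[k(V):k]\,\big((h(V)+\deg V)[k(V):k]\big)^{\frac{\dim V}{\codim V-1}+\eta}.
\]
\end{enumerate}
\end{thm}

To state the results in arbitrary relative codimension $r$, we put throughout
\[
d=\dim V,\qquad c=\codim V,\qquad e=\dim Y,\qquad \ell=d-e,
\]
and we write $\rho$ for the codimension of $Y$ in the smallest translate containing it. Thus
\begin{equation}\label{type}
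\ell\ge1,\qquad 0\le\rho\le r<c,\qquad \rho=0\ \text{ if }\ e=0.
\end{equation}

\begin{thm}\label{general}
Let $V\subseteq A$ be weak-transverse, and let $Y$ be a maximal $V$-torsion anomalous variety of relative codimension $r$.
\begin{enumerate}
\item We have $\deg Y\ll(\deg V)^{1+\frac{\ell}{c-r}}$. If $r+\ell(r-1)<c$, then
\[h(Y)\ll (h(V)+\deg V)(\deg V)^{\frac{r\ell}{c-r-\ell(r-1)}}.\]
\item If $2r-\rho\le c$, then $h(Y)\ll (h(V)+\deg V)(\deg V)^{\kappa}$, where $\kappa$ depends only on $A$.
\end{enumerate}
\end{thm}

Theorem \ref{main}(1) is the case $r=1$ of Theorem \ref{general}(1). The next result shows that it is best possible for all sizes of $h(V)+\deg V$ and $\deg V$. It also shows that the range in Theorem \ref{general}(2) is exact.

\begin{thm}\label{optimal}
Let $E$ be an elliptic curve, let $c,\ell,e,r,\rho$ satisfy \eqref{type}, and let $N=c+\ell+e$. In each of the following cases there are pairs $Y\subset V\subset E^N$ as in Theorem \ref{general}, with these invariants and with the stated properties.
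\begin{enumerate}
\item If $r=1$ and $T\ge D\ge1$ are given: $\deg V\ll D$, $h(V)\ll T$ and $h(Y)\gg TD^{\frac{\ell}{c-1}}$. If $e\geq1$, also $\deg Y\gg D^{1+\frac{\ell}{c-1}}$.
\item If $r=1$, $e=0$, $E$ has CM and $D\ge1$ is given: $h(V)+\deg V\ll D$, the variety $V$ is defined over a number field $k$ independent of $D$, and $[k(Y):k]\gg_\eta D^{\frac{N-1}{c-1}-\eta}$.
\item If $\ell=1$, $\rho=0$, $1\le r\le c/2$ and $D\ge1$ is given: $\deg V\ll D$ and $h(Y)\gg (h(V)+\deg V)D^{\frac{r}{c+1-2r}}$.
\item If $2r-\rho>c$: $h(V)+\deg V\ll1$, while $h(Y)$ is arbitrarily large.
\end{enumerate}
\end{thm}

In particular, when $V$ is defined over $k$, Theorem \ref{main}(2) replaces the total exponent $(\frac{N-1}{c-1})^2$ of \eqref{oldfield} by the optimal one, $\frac{N-1}{c-1}$. In codimension two we obtain a sharp bound for all maximal torsion anomalous varieties.

\begin{cor}
Let $V\subseteq A$ be weak-transverse of codimension $2$. Every maximal $V$-torsion anomalous variety $Y$ satisfies
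\[h(Y)\ll(h(V)+\deg V)(\deg V)^{\dim V-\dim Y}.\]
\end{cor}
\begin{proof}
Here $r\le1$. If $r=0$ then $h(Y)=0$, and if $r=1$ Theorem \ref{main} applies.
\end{proof}

The proof of Theorem \ref{general} is effective. Some questions are left open. We do not know the best exponent of $\deg V$ for $r\ge2$ outside case (3) of Theorem \ref{optimal}, and Theorem \ref{main}(2) retains the CM hypothesis. For $2r-\rho>c$ a height bound has to involve further data, such as the field of definition of $V$, and we prove no such bound.

\medskip

Our height bounds use no estimate of Bogomolov or Lehmer type. We cut $V$ down to $Y$ by hypersurfaces whose heights contribute only a small multiple of $h(Y)$ to the Arithmetic B\'ezout theorem. With auxiliary translates in place of hypersurfaces, this idea is found in Habegger's paper \cite{Ha1} and in \cite{CVV2,HV}. Here we shrink the polarization along the torsion variety spanned by $Y$, construct the hypersurfaces by Siegel's lemma, and bound the product of their degrees by a zero estimate. This treats points, translates and non-translates together. The zero estimate combines the usual stabilization of base loci (compare \cite{AV}), Hilbert function estimates in the spirit of \cite{ChP}, and a Gauss map argument related to Ax's theorem \cite{Ax}. For Theorem \ref{general}(2) we adapt Habegger's proof of the Bounded Height Theorem \cite{Ha2} and its effective toric version \cite{Ha3}.

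Theorem \ref{general} is proved in Sections \ref{secsmall} and \ref{secrange}, Theorem \ref{main}(2) in Section \ref{secfield}, and Theorem \ref{optimal} in Section \ref{secopt}.

\section{Applications to Mordell--Lang for curves}

The \emph{rank} of a point is the dimension of the smallest torsion variety containing it. In $E^N$ this is the rank of the $\End(E)$-module generated by its coordinates. So the next result bounds the height on $C\cap\Gamma$ whenever the coordinates of the group $\Gamma$ generate a module of small rank.

\begin{cor}
Let $P$ be a point of rank $r$ on a curve $C$.
\begin{enumerate}
\item If $C$ is weak-transverse in $A$ and $2r<N$, then \[\hh(P)\ll(h(C)+\deg C)(\deg C)^{\frac r{N-2r}}.\]
\item If $C$ is transverse in $E^N$ and $r<N$, then \[\hh(P)\ll(h(C)+\deg C)(\deg C)^{\frac r{N-r}}.\]
\end{enumerate}
\end{cor}
\begin{proof}
We may assume $r\geq 1$. In (1), the point $P$ is maximal $C$-torsion anomalous, and Theorem \ref{general}(1) applies with $\ell=1$ and $c=N-1$. In (2), choose $\gamma\in E^r$ such that $\gamma$ and $(P,\gamma)$ both have rank $r$. After dividing $\gamma$ by a large integer we have $\hh(\gamma)\le1$. Now apply (1) to $C\times\{\gamma\}\subset E^{N+r}$, whose height is $\ll h(C)+\deg C$ by \eqref{zhang} below.
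\end{proof}

For curves in $E^N$, bounds of this kind with explicit constants are due to Viada \cite{Vi} and to Veneziano and Viada \cite{VV}. The curves built for Theorem \ref{optimal}(3) show that both exponents are optimal.

\section{Torsion anomalous varieties: the two defects}

For $Z$ irreducible, let $\spn Z$ be the smallest torsion variety containing $Z$, and let $G_Z$ be the abelian subvariety generated by $Z-Z$. The latter is the image of $Z^{2N}$ under the alternating sum. Put
\[\delta(Z)=\dim\spn Z-\dim Z,\qquad \delta_0(Z)=\dim G_Z-\dim Z.\]
Both defects are preserved by isogenies. A homomorphism cannot increase $\delta_0$, because its fibres on $Z$ are no larger than its fibres on $G_Z$. If $Y\subseteq U$, then $\spn Y+G_U$ is a torsion variety containing $U$, of dimension at most $\dim\spn Y+\dim G_U-\dim G_Y$. Hence
\begin{equation}\label{defect}
\delta(U)-\delta_0(U)\le\delta(Y)-\delta_0(Y).
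\end{equation}

\begin{lem}\label{maximal}
An irreducible $Y\subseteq V$ is maximal $V$-torsion anomalous if and only if $\delta(Y)<c$ and $\delta(Z)\ge c$ for every irreducible $Z$ with $Y\subsetneq Z\subseteq V$. In this case $r=\delta(Y)$ and $\rho=\delta_0(Y)$.
\end{lem}
\begin{proof}
A $V$-torsion anomalous $Z$ has $\delta(Z)<c$. Conversely, if $Z\subseteq V$ and $\delta(Z)<c$, then any component of $V\cap\spn Z$ containing $Z$ is $V$-torsion anomalous.
\end{proof}

\section{Main ingredients}

\subsection{Notation}
Replacing $L$ by a power, we assume that it defines a projectively normal embedding. We fix a representative $S$ of each isogeny class of simple factors of $A$, with a projectively normal embedding given by a symmetric bundle $L_S$. The height $h(F)$ of a form is the Weil height of its vector of coefficients. We put
\[\sigma(Z)=h(Z)+\deg Z.\]
For real combinations of symmetric line bundles, $M\le M'$ means that the hermitian form of $M'-M$ is semipositive. This implies $\hh_M\le\hh_{M'}$.

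\subsection{Zhang's inequality}
The essential minimum $\mu(Z)$ is the infimum of the reals $\theta$ such that the points with $\hh\le\theta$ are dense in $Z$. By \cite{Zh},
\begin{equation}\label{zhang}
\mu(Z)\le\frac{h(Z)}{\deg Z}\le(1+\dim Z)\mu(Z).
\end{equation}

\subsection{The Arithmetic B\'ezout inequality}

\begin{lem}\label{bezout}
Let $u_i:A\to A_i$ be homomorphisms, where each $(A_i,L_i)$ is $(A,L)$ or one of the $(S,L_S)$. Let $F$ be a multihomogeneous form of degree $\nu_i$ in the coordinates of $A_i$. Suppose that $\sum\nu_i\le t$ and $\sum\nu_iu_i^*L_i\le tL$. If $F\circ u$ does not vanish identically on an irreducible $Z\subseteq A$, then the components $Z'$ of its zero set in $Z$ satisfy
\[\sum\deg Z'\le t\deg Z,\qquad\sum\sigma(Z')\ll t\,\sigma(Z)+h(F)\deg Z.\]
\end{lem}
\begin{proof}
The form gives a section $s$ of $M=\sum\nu_iu_i^*L_i$, whence the first bound. Let $j=\dim Z$, and give all bundles their canonical adelic metrics. By the induction formula for heights \cite{Zh,CT}, the divisor of $s$ on $Z$ has height
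\[\overline M\cdot\overline L^{\,j}\cdot Z+\sum_v\int_Z\log\|s\|_v\;c_1(\overline L)_v^{j},\]
with the usual weights on the places $v$. Canonically metrized symmetric ample bundles have non-negative intersection numbers. Applying this to $t'L-M$ for $t'>t$ shows that the first term is at most $t\,h(Z)$.

The measures are positive of mass $\deg Z$. The form $F$ has $\exp(O(t))$ coefficients, and on each $A_i$ the canonical metric is at bounded distance from the standard one. So the second term is at most $(h(F)+O(t))\deg Z$. Finally, all components have non-negative height.
\end{proof}

\subsection{The absolute Siegel lemma}
The following statement results from \cite[Lemme 4.7]{DP} and Hadamard's inequality.

\begin{lem}\label{siegel}
A system of $m<n$ homogeneous linear equations over $\Qb$ in $n$ unknowns, each of height at most $\theta$, has a non-zero solution of height at most $\frac m{n-m}(\theta+\log n)+\log n$.
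\end{lem}

\subsection{Reduction of a polarization}

\begin{lem}\label{minkowski}
Let $\alpha\in\End(A)\otimes\Q$ be invertible, and suppose that $\Lambda=\alpha^*L$ satisfies $\Lambda\le L$. There are an isogeny $u=(u_i):A\to A_1\times\dots\times A_n$, where each $(A_i,L_i)$ is one of the $(S,L_S)$, and reals $a_i\ge1$, such that
\[\sum a_i^{-1}u_i^*L_i\le\Lambda,\qquad\prod a_i^{-\dim A_i}\gg\Lambda^N.\]
\end{lem}
\begin{proof}
For $v\in\Hom(A,S)$ let $q_\Lambda(v)$ be the trace of the hermitian form of $v^*L_S$ with respect to that of $\Lambda$. This is a positive definite quadratic form. We have $v^*L_S\le q_\Lambda(v)\Lambda$ and $q_\Lambda(v)=q_L(v\alpha^{-1})$. Moreover $q_\Lambda(v)\ge q_L(v)\gg1$ for $v\neq0$.

Let $S$ have dimension $g$ and multiplicity $m$ in $A$, and let $f$ be the rank of $\End(S)$. Let $\Delta_S$ be the determinant of $\alpha$ on the first rational homology of the $S$-isotypic part of $A$. This space and $\Hom(A,S)\otimes\Q$ are modules, of dimensions $2gm$ and $fm$, over the same simple algebra. The two determinants of $\alpha$ are powers of its reduced norm, so the second has absolute value $\Delta_S^{f/2g}$. Thus $\Hom(A,S)$ has covolume $\ll\Delta_S^{-f/2g}$ for $q_\Lambda$.

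Among vectors realizing the first $(i-1)f+1$ successive minima, choose $v_i$ outside the $\End(S)\otimes\Q$-span of $v_1,\dots,v_{i-1}$. Minkowski's second theorem gives $\prod_{i\le m}q_\Lambda(v_i)^{g}\ll\Delta_S^{-1}$. Let $u$ consist of all these homomorphisms, for all $S$. Since $\prod_S\Delta_S=\Lambda^N/L^N$, we can take $a_i=Cq_\Lambda(u_i)$ with a large constant $C$.
\end{proof}

\section{A zero estimate}\label{seczero}

Let $A'=A_1\times\dots\times A_n$ and $a_i\ge1$ be as in Lemma \ref{minkowski}, and put $g_i=\dim A_i$. No constant in this section depends on the $a_i$.

\subsection{Hilbert functions}
For real $t>0$, a \emph{form of level $t$} is a multihomogeneous form of degree $\lfloor t/a_i\rfloor$ in the coordinates of $A_i$. For $X\subseteq A'$ irreducible, let $H_X(t)$ be the dimension of the space of these forms modulo those vanishing on $X$. Put
\[\chi_X(t)=H_X(t)\prod_i\min(1,t/a_i)^{g_i}.\]
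Multiplication by a monomial not vanishing on $X$ raises the multidegree injectively. So both functions are non-decreasing.

\begin{lem}\label{hilbert}
Let $j=\dim X$. Then:
\begin{enumerate}
\item $H_X(2t)\ll H_X(t)$, and hence $\chi_X(2t)\ll\chi_X(t)$;
\item $\chi_X(t')\gg(t'/t)^j\chi_X(t)$ for $t'\ge t$;
\item $\chi_X(t)\ll t^j\,(\sum a_i^{-1}L_i)^j\cdot X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a monomial order. Then $H_X(t)$ counts the monomials of level $t$ outside the initial ideal of $X$. Given such a monomial $x^\alpha$ of level $2t$, choose $x^\beta$ of level $t$ with $\lfloor\alpha/2\rfloor\le\beta\le\alpha$. This is possible because $\lfloor2t/a_i\rfloor-2\lfloor t/a_i\rfloor\in\{0,1\}$. Then $x^\beta$ is outside the initial ideal, and $\alpha-2\beta$ is bounded.

(2) Dividing $[t,t']$ into at most $N+1$ intervals, we may assume that no $a_i$ lies in $(t,t')$. Let $g=\sum_{a_i>t}g_i$. In passing from $t$ to $t'$, the product in the definition of $\chi_X$ is multiplied by $(t'/t)^g$.

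Put $w=H_X(t)$. The forms of level $t$ map $X$ onto a non-degenerate variety $X'\subseteq\mathbb P^{w-1}$ of dimension $j'\ge j-g$. A general linear section of $X'$ of codimension $j'$ is a finite set spanning a $\mathbb P^{w-1-j'}$. The first difference of the ordinary Hilbert function of a variety is at least the Hilbert function of a general hyperplane section. Summing $j'$ times we find, for $m=\lfloor t'/t\rfloor$,
\[H_X(t')\ge(w-j')\binom{m-1+j'}{j'}\gg w\,(t'/t)^{j-g}.\]

(3) Let $t'\to\infty$ in (2) and use the multigraded Hilbert polynomial.
\end{proof}

\subsection{Stable components of a base locus}
Put $b=N(4N+2)$.

\begin{lem}\label{gauss}
Let $M$ be a very ample line bundle on an abelian variety $A_0$ of dimension at most $N$, and let $Y\subseteq U$ be irreducible subvarieties. Suppose that $U$ is a component of the common zero set of some sections of $M$. Suppose also that, for $1\le i\le b$, every section of $M^{\otimes i}$ vanishing on $Y$ vanishes on $U$. Then $\delta_0(U)\le\delta_0(Y)$.
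\end{lem}
\begin{proof}
We may assume $l=\codim U>0$. We first find reduced equations for $U$. Let $\mathfrak a$ be the ideal sheaf defined by the given sections, and let $\lambda\le l$ be its log canonical threshold at the generic point of $U$. Near that point the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\lambda)$ is non-trivial and radical, so it is the ideal of $U$. By Nadel's vanishing theorem \cite[Section 9.4]{La}, the sheaf $\mathcal J\otimes M^{\otimes i}$ has no higher cohomology for $i>\lambda$. By Castelnuovo--Mumford regularity, $\mathcal J\otimes M^{\otimes(2N+1)}$ is globally generated. Thus there are sections $f_1,\dots,f_l$ of $M^{\otimes(2N+1)}$ which generate the ideal of $U$ at its generic point.

Let $f_0$ be a section of the same bundle not vanishing identically on $Y$, and put $\omega_i=f_0^2\,d(f_i/f_0)$. For $\xi\in\Lie A_0$, the contraction $\omega_i(\xi)$ is a global section of $M^{\otimes(4N+2)}$. So the hypothesis gives:
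\begin{equation}\label{minors}
\text{a minor of a matrix $(\omega_i(\xi_j))$ which vanishes on $Y$ vanishes on $U$.}
\end{equation}

Let $W=\Lie G_Y$, and let $m$ be the generic rank on $U$ of the restrictions of $\omega_1,\dots,\omega_l$ to $W$. Let $U^\circ\subseteq U$ be the open set where this rank is attained, $f_0\ne0$, and the $\omega_i$ are independent. By \eqref{minors}, $U^\circ$ meets $Y$. At each $x\in U^\circ$ the variety $U$ is smooth, its tangent space $T_xU\subseteq\Lie A_0$ is the common kernel of the $\omega_i$, and
\[\dim(T_xU\cap W)=\dim W-m.\]
At a general $y\in Y$ this intersection contains $T_yY$. Hence $m\le\delta_0(Y)$.

The projection $U^\circ\to A_0/G_Y$ has constant rank. By the constant rank theorem, the image $(T_xU+W)/W$ of its differential is locally constant along each fibre. The connected set $Y\cap U^\circ$ lies in one fibre. So on this set $T_yU+W$ is a fixed space $T$, of dimension $\dim U+m$.

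The restrictions of the $\omega_i$ to $T$ therefore have rank $m$ on $Y\cap U^\circ$. By \eqref{minors} they have rank at most $m$ on $U$. This forces $T_xU\subseteq T$ for all $x\in U^\circ$. An invariant differential which annihilates $T$ thus vanishes on $U$. It then vanishes on $G_U$, as one sees by pulling it back under the alternating sum. So $\dim G_U\le\dim U+m$.
\end{proof}

For $Y\subseteq A'$, let $\mathcal B_Y(t)$ be the common zero set in $A'$ of the forms of level $t$ vanishing on $Y$. It decreases as $t$ increases.

\begin{propo}\label{zero}
Let $Y\subseteq Z\subseteq\mathcal B_Y(t)$, with $Y$ and $Z$ irreducible. There is an irreducible $U$ with $Z\subseteq U\subseteq\mathcal B_Y(t/b^N)$ and $\delta(U)\le\delta(Y)$.
\end{propo}
\begin{proof}
For $0\le i\le N+1$ consider the largest dimension of a component of $\mathcal B_Y(t/b^i)$ containing $Z$. Two consecutive values are equal. So some $U\supseteq Z$ is a component of both $\mathcal B_Y(\tau)$ and $\mathcal B_Y(b\tau)$, where $b\tau\ge t/b^N$.

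Let $A_0$ be the product of the $A_i$ with $a_i\le\tau$, and let $Y_0$ and $U_0$ be the projections of $Y$ and $U$ to $A_0$. Then $U$ is the full preimage of $U_0$. The bundle $M=\sum\lfloor\tau/a_i\rfloor L_i$ is very ample on $A_0$. By projective normality, the sections of $M^{\otimes i}$ for $i\le b$ are given by forms, which can be raised to level $b\tau$ by multiplying by monomials. Hence Lemma \ref{gauss} applies, and
\[\delta_0(U)=\delta_0(U_0)\le\delta_0(Y_0)\le\delta_0(Y).\]
We conclude by \eqref{defect}.
\end{proof}

\section{Torsion anomalous varieties of small relative codimension}\label{secsmall}

Let $V$ and $Y$ be as in Theorem \ref{general}, and put $\theta=\ell/(\ell+c-r)$.

\begin{propo}\label{key}
Let $\eps\in(0,1]$ be the square of a rational number, and put $\Pi=(\eps^{-r}\deg Y)^\theta$. Then
\[\deg Y\ll\Pi\deg V,\qquad h(Y)\ll\Pi\,\big(\sigma(V)+\eps\,\mu(Y)\deg V\big).\]
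\end{propo}
\begin{proof}
Write $\spn Y=B+\zeta$, and let $\pi\in\End(A)\otimes\Q$ be the projector onto $B$ which is orthogonal for $L$. Put $\Lambda=(1-\pi+\sqrt\eps\,\pi)^*L$. Then
\[\Lambda\le L,\qquad\Lambda^N=\eps^{e+r}L^N,\qquad\Lambda^e\cdot Y=\eps^e\deg Y,\qquad\hh_\Lambda=\eps\hh\ \text{ on }Y.\]
Take $u$ and the $a_i$ from Lemma \ref{minkowski}. For $Z\subseteq A$ we write $H_Z$ and $\chi_Z$ for the functions attached to $u(Z)$. Lemmas \ref{minkowski} and \ref{hilbert}(3) give
\begin{equation}\label{ends}
\chi_Y(1)\gg\eps^{e+r},\qquad\chi_Y(t)\ll(\eps t)^e\deg Y.
\end{equation}

\smallskip
\emph{Step 1: cutting $V$ down to $Y$.} We construct irreducible varieties $V=Z_d\supset\dots\supset Z_e=Y$ with $\dim Z_j=j$. Suppose that $Z=Z_j\supsetneq Y$ is given. Let $s=s_j$ be the least level of a form which vanishes on $u(Y)$ but not on $u(Z)$. Note that $s\ge1$. Taking multiples of such a form, and using Lemma \ref{hilbert}(1), we get
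\begin{equation}\label{dirichlet}
H_Z(2s)-H_Y(2s)\ge H_Z(s)\gg H_Z(2s).
\end{equation}

Choose $H_Z(2s)$ monomials of level $2s$ which are linearly independent on $u(Z)$. The points $y\in Y$ with $\hh(y)\le\mu(Y)+1$ are dense. So the vanishing on $u(Y)$ of a combination of our monomials is equivalent to its vanishing at the images of $H_Y(2s)$ suitable points of this kind. Each of these linear conditions has height at most
\[\sum_i\frac{2s}{a_i}\big(\hh_{L_i}(u_iy)+O(1)\big)\le2s\,\hh_\Lambda(y)+O(s)\ll s\,(\eps\mu(Y)+1).\]
Moreover $\log H_Z(2s)\ll s$. By \eqref{dirichlet} and Lemma \ref{siegel}, there is a form $F$ of level $2s$ with $h(F)\ll s(\eps\mu(Y)+1)$ which vanishes on $u(Y)$ but not on $u(Z)$.

Let $Z_{j-1}\supseteq Y$ be a component of the zero set of $F\circ u$ in $Z_j$. Lemma \ref{bezout}, with $t=2Ns_j$, gives
\[\deg Z_{j-1}\ll s_j\deg Z_j,\qquad\sigma(Z_{j-1})\ll s_j\big(\sigma(Z_j)+\eps\mu(Y)\deg Z_j\big).\]
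So it remains to prove that $s_d\cdots s_{e+1}\ll\Pi$.

\smallskip
\emph{Step 2: the product of the levels.} Put $s_{d+1}=1$. Since the $Z_j$ are nested, we have $s_{d+1}\le s_d\le\dots\le s_{e+1}$.

Let $e<j\le d$. By the minimality of $s_j$, Proposition \ref{zero} applies to $u(Y)\subset u(Z_j)$ with $t=s_j/2$. It gives $U\supseteq u(Z_j)$ with $\delta(U)\le r$, such that $\chi_U$ and $\chi_Y$ agree at $s_j/(2b^N)$. By Lemma \ref{maximal},
\[\dim U\ge\dim\spn{Z_j}-r\ge j+c-r.\]
Using Lemma \ref{hilbert}(1), then Lemma \ref{hilbert}(2), and then $u(Y)\subseteq U$, we obtain
\[\chi_Y(s_j)\gg\chi_U(s_j)\gg\Big(\frac{s_j}{s_{j+1}}\Big)^{j+c-r}\chi_U(s_{j+1})\ge\Big(\frac{s_j}{s_{j+1}}\Big)^{j+c-r}\chi_Y(s_{j+1}).\]
The product of these inequalities is
\[\chi_Y(s_{e+1})\gg(s_d\cdots s_{e+1})\,s_{e+1}^{\,e+c-r}\,\chi_Y(1).\]
Together with \eqref{ends}, it gives $(s_d\cdots s_{e+1})\,s_{e+1}^{c-r}\ll\eps^{-r}\deg Y$. As $s_{e+1}^\ell\ge s_d\cdots s_{e+1}$, the required bound follows.
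\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1) and of Theorem \ref{main}(1)]
Taking $\eps=1$ we find
\begin{equation}\label{degree}
(\deg Y)^{1-\theta}\ll\deg V,
\end{equation}
which is the bound for the degree.

For the height we may assume $r\ge1$. The hypothesis says that $r\theta<1$. Let $\lambda>0$ be a small constant, and choose $\eps$ with
\[\frac\lambda2\le\frac{\eps^{1-r\theta}\deg V}{(\deg Y)^{1-\theta}}\le\lambda.\]
By \eqref{degree}, we have $\eps\le1$ if $\lambda$ is small enough. The middle term equals $\Pi\eps\deg V/\deg Y$. So Proposition \ref{key} and \eqref{zhang} give $h(Y)\ll\Pi\sigma(V)+\lambda h(Y)$, with a constant independent of $\lambda$. We fix $\lambda$ so that the last term can be absorbed on the left. Finally,
\[\Pi\ll(\deg Y)^{\frac{\theta(1-r)}{1-r\theta}}(\deg V)^{\frac{r\theta}{1-r\theta}}\le(\deg V)^{\frac{r\ell}{c-r-\ell(r-1)}}.\qedhere\]
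\end{proof}

\section{Torsion anomalous varieties in the full range}\label{secrange}

In this section we prove Theorem \ref{general}(2). The ordinary Hilbert function $H$ of an irreducible projective variety of dimension $n$ and degree $\Delta$ satisfies
\begin{equation}\label{chardin}
\Delta\binom{a-\Delta+n}{n}\le H(a)\le\Delta\binom{a+n}{n}\qquad(a\ge\Delta).
\end{equation}
The upper bound is Chardin's \cite{Ch}. The lower bound follows by projecting birationally onto a hypersurface of degree $\Delta$.

We also use Ax's theorem \cite{Ax} in the following form. Let $W$ be a complex subspace of $\Lie A$, and let $\Gamma$ be an irreducible analytic germ in a coset of $\exp W$. Then the Zariski closure $F$ of $\Gamma$ in $A_{\mathbb C}$ satisfies $\delta_0(F)\le\dim W-\dim\Gamma$.

\begin{lem}\label{loja}
Let $X\subseteq A$ be irreducible of dimension $n\ge1$, and let $0\le r'\le N$. Suppose that there is no abelian subvariety $G$ for which the general fibres of $X\to A/G$ have dimension at least $\max(1,\dim G-r'+1)$. Then every orthogonal projector $\varpi\in\End(A)\otimes\R$ whose kernel in $\Lie A$ has dimension $r'$ satisfies
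\[(\varpi^*L)^n\cdot X\gg(\deg X)^{-\kappa_0},\]
where $\kappa_0$ depends only on $A$.
\end{lem}
\begin{proof}
The intersection number is the integral over $X$ of the $n$-th power of a semipositive form with kernel $W=\ker\varpi$. Suppose it is zero. Then $T_xX\cap W$ has constant positive dimension on a Zariski open set, and each point of this set lies on an analytic curve in $X$ tangent to $W$. By Ax's theorem, each such point lies on a positive-dimensional $F\subseteq X$ with $\delta_0(F)<r'$. There are only countably many abelian subvarieties, so one $G$ occurs as $G_F$ for a Zariski dense set of points. By semicontinuity of the fibre dimension, this contradicts the hypothesis.

Thus $\varpi\mapsto(\varpi^*L)^n\cdot X$ is positive on the set of our projectors, which is a compact real algebraic set defined over $\Q$. In a basis of $\End(A)$, this function is a form of degree $2n$ whose vector $z$ of coefficients is integral and $\ll\deg X$.

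By quantifier elimination, the minimum $m(z)$ of such a form on this compact set is a semi-algebraic function of $z$ defined over $\Q$. Its graph is described by finitely many integer polynomials $Q_i(z,y)$ depending only on $A$, $n$ and $r'$. Since the graph contains no vertical interval, $m(z)$ is a root of some $Q_i(z,\cdot)$ which is not identically zero. The lemma follows from the usual lower bound for a non-zero root of an integer polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Call a quantity \emph{controlled} if it is $\ll(\deg V)^\kappa$ for some $\kappa$ depending only on $A$. Call a variety or a form \emph{admissible} if its degree, and its height divided by $\sigma(V)$, are controlled.

By \eqref{degree}, $\deg G_Y\ll(\deg Y)^{2N}$ is controlled. The orthogonal projector with kernel $G_Y$ becomes an endomorphism $\psi$ after multiplication by the exponent of $L|_{G_Y}$ (see \cite[Section 5.3]{BL}), which is at most $(\deg G_Y)^2$. So $\psi$ has controlled norm. The image $\psi(Y)$ is a point $p$, lying in the torsion variety $\psi(\spn Y)$ of dimension $r'=r-\rho$.

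Let $Z$ be admissible and irreducible, with $Y\subsetneq Z\subseteq V$. We shall find an admissible form, in the coordinates of at most two endomorphisms of controlled norm, which vanishes on $Y$ but not on $Z$. By Lemma \ref{bezout}, it cuts out an admissible variety of smaller dimension containing $Y$. After $\ell$ steps we conclude that $Y$ is admissible, as required.

By \eqref{zhang}, admissible points are dense in $Z$. Evaluating at these points and applying Lemma \ref{siegel}, we obtain:
\begin{itemize}
\item[$(*)$] if a controlled number of monomials of the same controlled multidegree in such coordinates are linearly dependent on $Z$, then they satisfy a non-trivial admissible relation on $Z$.
\end{itemize}
Put $X=\psi(Z)$ and $n=\dim X$. The degree of $X$ is controlled. We have $n\ge1$, since otherwise $Z\subseteq\spn Y$, against Lemma \ref{maximal}.

\smallskip
\emph{Case 1: $\dim Z<n+e$.} Choose $e+1$ projective coordinates with no homogeneous relation on $Y$, and $n+1$ with none on $X$. Take the monomials of bidegree $(a,a)$ in the former at $x$ and the latter at $\psi x$. There are $\gg a^{n+e}$ of them. By \eqref{chardin}, applied to $Z$ embedded by $\psi^*L+L$, they are dependent on $Z$ for a controlled $a$. So $(*)$ gives an admissible relation $\sum_\alpha F_\alpha(\psi x)x^\alpha=0$. Restricting it to $Y$ shows that $F_\alpha(p)=0$ for all $\alpha$. Any non-zero $F_\alpha$ is the required form.

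\smallskip
\emph{Case 2: $\dim Z\ge n+e$.} We first check the hypothesis of Lemma \ref{loja}. Suppose that the general fibres of $X\to A/G$ have dimension $f\ge\max(1,\dim G-r'+1)$. Then $Y$ lies in a component $Z'$ of a fibre of $Z\to X\to A/G$, and $\dim Z'\ge e+f$. Since $G_{Z'}\subseteq\psi^{-1}(G)$,
\[\delta_0(Z')\le(\dim G+e+\rho)-(e+f)\le r-1.\]
By \eqref{defect}, $\delta(Z')\le2r-\rho-1<c$. This contradicts Lemma \ref{maximal}.

Let $\varpi$ be the orthogonal projector whose kernel is parallel to $\psi(\spn Y)$. For an integer $q\geq 2$, choose $\varphi\in\End(A)$ at bounded distance from $q\varpi$. As $\varpi$ annihilates $p$ modulo torsion, $\hh(\varphi p)\ll\hh(p)$.

For $j\in\{1,q\}$, embed $X$ by the forms of bidegree $(1,j)$ in $(\varphi x,x)$. Let $H_j$ be the Hilbert function of this embedding. Its degree is
\[\Delta_j=(\varphi^*L+jL)^n\cdot X=q^{2n}(\varpi^*L)^n\cdot X+O(q^{2n-1}\deg X).\]
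By Lemma \ref{loja} there is a controlled $q$, larger than any prescribed constant, with $\Delta_q\le\frac32\Delta_1$. By \eqref{chardin} there is then a controlled $a$ with $2H_1(a)>H_q(a)$.

Fix $H_1(a)$ monomials of bidegree $(a,a)$ which are independent on $X$, and a coordinate $x_0$ with $x_0(p)\ne0$. For every other coordinate $x_i$, statement $(*)$ gives an admissible relation
\[x_i^{(q-1)a}F_i(\varphi x,x)=x_0^{(q-1)a}F_i'(\varphi x,x)\qquad\text{on }X,\]
where $F_i$ and $F_i'$ are combinations of these monomials, not both zero. Then $F_i$ does not vanish identically on $X$. If some $F_i(\varphi p,p)$ is zero, then $F_i(\varphi\psi x,\psi x)$ is the required form.

Otherwise we evaluate the relations at $p$, take heights and sum over $i$. This gives
\[(q-1)\hh(p)\ll\hh(\varphi p)+\hh(p)+R\,\sigma(V)\ll\hh(p)+R\,\sigma(V),\]
where $R$ is controlled and the implied constants do not depend on $q$. As $q$ is large, $p$ is admissible. One of the linear forms $x_0(p)x_i-x_i(p)x_0$, composed with $\psi$, is then the required form.
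\end{proof}

\section{Torsion anomalous points: the field of definition}\label{secfield}

Let $E$ have CM. After a quadratic extension, we may assume that $\mathcal O=\End(E)$ is defined over $k$. We use two known estimates. By \cite{CP}, every finite extension $k_1$ of $k$ satisfies
\begin{equation}\label{torsion}
\#E(k_1)_{\rm tors}\ll_\eta[k_1:k]^{1+\eta}.
\end{equation}
By Carrizosa's theorem \cite{Ca}, in the form given in \cite[Section 4.6]{CVV1}, a point $P\in E^N$ with $\spn P=B+\zeta$ of dimension one satisfies
\begin{equation}\label{lehmer}
(\deg B)^{1-\eta}\ll_\eta\hh(P)\,[k_{\rm tor}(P):k_{\rm tor}]^{1+\eta}.
\end{equation}
We follow \cite[Section 6]{CVV1}. The gain comes from estimating $\deg B$ and the torsion in a single step.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $Y=\{P\}$, $K=k(V)$, $\Delta=[K(P):K]$ and $\theta=d/(N-1)<1$. In $\Hom(E^N,E)=\mathcal O^N$ consider the modules $M\subseteq M'$ of those $u$ for which $u(P)$ is zero, respectively torsion. Put $\xi=[M':M]\deg B$.

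The quotient $M'/M$ embeds in $E(k_1)_{\rm tors}$, where $k_1=k(P)\cap k_{\rm tor}$. Also $[k(P):k_1]=[k_{\rm tor}(P):k_{\rm tor}]$. So \eqref{torsion} and \eqref{lehmer} give
\begin{equation}\label{lower}
\xi^{1-\eta}\ll_\eta\hh(P)\,[k(P):k]^{1+\eta}\le\hh(P)\,(\Delta[K:k])^{1+\eta}.
\end{equation}

The lattice $M'$ consists of the equations of $B$, and has covolume $\ll\deg B$ (see \cite[Section 4.2]{CVV1}). By Minkowski's theorem, $M$ contains $\mathcal O$-independent $u_1,\dots,u_{N-1}$ with $\prod|u_i|^2\ll\xi$. We order them by increasing norm, so that $\prod_{i\le d}|u_i|^2\ll\xi^\theta$.

A positive-dimensional component $Z$ of $V\cap\{u_1=\dots=u_d=0\}$ has $\delta(Z)<c$. By Lemma \ref{maximal}, $P$ is therefore isolated in this intersection, and so are its conjugates over $K$. Apply Lemma \ref{bezout} successively to the equations $u_i=0$, keeping at each step all components through a conjugate of $P$. These intersections are proper because the conjugates are isolated. We get
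\[\Delta\ll\xi^\theta\deg V,\qquad\Delta\,\hh(P)\ll\xi^\theta\sigma(V).\]
Substituting in \eqref{lower} and renaming $\eta$, we find $\xi\ll_\eta(\sigma(V)[K:k])^{\frac1{1-\theta}+\eta}$. The result follows, since $[k(P):k]\ll\xi^\theta\deg V\,[K:k]$ and $\theta/(1-\theta)=d/(c-1)$.
\end{proof}

\section{Optimality of the bounds}\label{secopt}

Put $s=c-r$ and $n=\ell+s$, so that $N=n+e+r$. For $V_1\subset E^n$ irreducible of codimension $s$, let $V_1^{oa}$ be the set of its points which lie on no positive-dimensional irreducible $Z\subseteq V_1$ with $\delta_0(Z)<s$. This set is open in $V_1$, by a theorem of R\'emond \cite{Re}.

\begin{lem}\label{product}
Let $P\in V_1^{oa}$, and let $Y_0\subset E^{e+r}$ be weak-transverse of dimension $e$. Suppose that $Y=\{P\}\times Y_0$ has $\delta(Y)=r$. Then $V=V_1\times Y_0$ is weak-transverse, and $Y$ is maximal $V$-torsion anomalous.
\end{lem}
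\begin{proof}
Let $Y\subsetneq Z\subseteq V$ be irreducible. Its projection $Z_1$ to $E^n$ has positive dimension, so $\delta_0(Z_1)\ge s$. The group $G_Z$ lies in $G_{Z_1}\times G_{Y_0}$, contains the second factor and projects onto the first. So it is the whole product. Hence $\spn Z$ is invariant under $G_{Z_1}\times0$, and it projects onto $E^{e+r}$. This gives
\[\dim\spn Z\ge\dim Z_1+s+e+r\ge\dim Z+c.\]
Taking $Z=V$ proves the first assertion, and Lemma \ref{maximal} gives the second.
\end{proof}

By Bertini's theorem we can fix a smooth complete intersection $V_0\subset E^n$ of $s$ ample divisors, passing through $0$ with a prescribed tangent space. We choose this space with Pl\"ucker coordinates linearly independent over $\End(E)\otimes\Q$. The Lie algebra of an abelian subvariety $G$ is defined over this field, so it meets $T_0V_0$ in dimension $\max(0,\dim G-s)$. Therefore $0\in V_0^{oa}$. We also fix a point $g\in E$ of infinite order.

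\begin{proof}[Proof of Theorem \ref{optimal}]
(1) Here $s=c-1$. Choose positive integers $q$ and $m$ with $q^{2s}\asymp D$ and $m^2\asymp T/D$, with $m$ larger than a suitable constant. Then $q^{2n}\asymp D^{1+\ell/s}$ and $q^{2n}m^2\asymp TD^{\ell/s}$.

Suppose first that $e=0$. Put
\[w(x)=(x_1,x_2-qx_1,\dots,x_n-qx_{n-1}),\qquad P=(qmg,q^2mg,\dots,q^nmg).\]
Then $w$ is an automorphism and $w(P)=(qmg,0,\dots,0)$. Apply Lemma \ref{product} to $V_1=w^{-1}(V_0+w(P))$ and $Y_0=\{g\}$. We have $h(Y)\gg q^{2n}m^2$.

Suppose now that $e\ge1$. Let $C\subset E^2$ be $E\times0$ if $\rho=0$, and a fixed transverse curve if $\rho=1$. For $(x,y)\in E^n\times E^{e+1}$ put
\[w(x,y)=(x_1-qy_1,x_2-qx_1,\dots,x_n-qx_{n-1}),\]
and let $Y_0=\{y:(y_1,y_{e+1}-mg)\in C\}$. Let $V$ and $Y$ be the preimages of $V_0\times Y_0$ and $\{0\}\times Y_0$ under the automorphism $(x,y)\mapsto(w(x,y),y)$. Lemma \ref{product} applies. On $Y$ the coordinate $y_1$ is not constant and $x_n=q^ny_1$, so $\deg Y\gg q^{2n}$. The points $(z_1,z_2)$ of $C$ satisfy $\hh(z_2)\ll\hh(z_1)+1$, so $\mu(Y)\gg m^2$. Hence $h(Y)\gg q^{2n}m^2$.

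In both cases $E^n\times Y_0$ has bounded degree and height $\ll m^2$. By the addition formulae, $V$ is defined in it by forms in the coordinates of $w$, of bounded degree and of height $\ll q^2m^2$. Applying Lemma \ref{bezout} $s$ times, with $t\asymp q^2$, we get $\deg V\ll q^{2s}\ll D$ and $h(V)\ll q^{2s}m^2\ll T$.

\smallskip
(2) Let $k$ be a field of definition for $E$, its endomorphisms, $V_0$ and $g$. With $q$ as above, consider the isogeny
\[w(x)=(qx_1,qx_2-x_1,\dots,qx_n-x_{n-1}).\]
The variety $V_1=w^{-1}(V_0)$ is a smooth complete intersection of ample divisors and has positive dimension, so it is irreducible. As before, $\sigma(V_1)\ll q^{2s}$. For $\zeta\in E[q^n]$, the point $P=(q^{n-1}\zeta,\dots,q\zeta,\zeta)$ lies in $\ker w\subseteq V_1^{oa}$. Apply Lemma \ref{product} with $Y_0=\{g\}$. If $\zeta$ is a fixed non-zero period divided by $q^n$, then $\End(E)\zeta$ has bounded index in $E[q^n]$. So $[k(\zeta):k]\gg_\eta q^{2n-\eta}$ by \eqref{torsion}, and here $n=N-1$.

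\smallskip
(3) Here $n=c+1-r>r$. Identify $\mathbb Z^n$ with the ring of integers of a fixed totally real field of degree $n$. Its units act as automorphisms of $E^n$, and they have a common eigenbasis in $\R^n$. By Dirichlet's unit theorem there is a unit $w$ whose squared eigenvalues are $\asymp D$ on the first $r$ eigenvectors, and $\asymp D^{-r/(n-r)}$ on the others. Let $W$ be the span of the latter. After permuting coordinates, $\R^r\times0$ is complementary to $W$. Let $\varpi$ be the projection onto it along $W$.

We give $E^n(\Qb)\otimes\R$ the norm $\|x\|^2=\hh(x)$. Fix a transverse curve $C_0\subset E^n$, and let $x\in C_0$ have very large height $H$. For $v\in\mathbb Z^n$, the ratio $\hh(v\cdot x)/H$ tends, as $H\to\infty$, to a constant multiple of the degree of $v:C_0\to E$. This degree is a rational quadratic form in $v$, and it is positive definite by transversality. Hence $\|\varpi x\|^2\gg H$.

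Choose $P_0\in E^r\times0$ with $\|P_0-\varpi x\|\le1$, and put
\[V_1=w(C_0+P_0-x),\qquad P=w(P_0)\in V_1=V_1^{oa}.\]
Since $x-\varpi x$ lies in $W\otimes E(\Qb)$, and $\R^r\times0$ is complementary to $W$, we have
\[\deg V_1\ll D,\qquad\mu(V_1)\ll D+D^{-\frac r{n-r}}H,\qquad\hh(P)\gg DH.\]
For $H$ large this gives $\hh(P)\gg\sigma(V_1)D^{r/(n-r)}$. The rank of $P$ is at most $r$. So there is $\gamma\in E^r$ with $\hh(\gamma)\le1$ such that $\gamma$ and $(P,\gamma)$ have rank $r$. We conclude by Lemma \ref{product} with $Y_0=\{\gamma\}\times E^e$, since $n-r=c+1-2r$.

\smallskip
(4) The hypothesis says that $r-\rho\ge s+1$. The intersection $V_0\cap(E^{s+1}\times0)$ contains a curve through $0$. As $V_0^{oa}$ is open and contains $0$, this curve has points $P\in V_0^{oa}$ of arbitrarily large height. Their rank is at most $s+1$. So there is $\gamma\in E^{r-\rho}$ with $\hh(\gamma)\le1$ such that $\gamma$ and $(P,\gamma)$ have rank $r-\rho$.

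Fix a transverse $X\subseteq E^{e+\rho}$ of dimension $e$, and apply Lemma \ref{product} to $V_1=V_0$ and $Y_0=\{\gamma\}\times X$. By \eqref{zhang}, the height and the degree of $V$ are bounded, while $h(Y)\ge\hh(P)$.
\end{proof}

\end{document}
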